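\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\cnt}{\#^{\pm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[A short proof of the integrality criterion for quadratic parameters]
{A short proof of the integrality criterion for hypergeometric series
with quadratic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Wang extended Christol's criterion for the N-integrality of a
hypergeometric series from rational parameters to parameters in a quadratic
field. We give a short proof of their theorem in full. One lemma, which
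rests on the fact that a nonzero algebraic number has finitely many prime
divisors, produces Christol's order at split and inert primes alike.
A least counterexample replaces the analysis of $p$-adic digits, and
Stewart's bound for polynomial congruences is not needed. From the
equidistribution theorem of Duke, Friedlander, Iwaniec and T\'oth, on which
the original proof depends, we keep only the density of the roots of a
quadratic congruence. An example shows that this much is unavoidable,
because the criterion implies it.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\ne1$ be a square-free integer, let $K=\Q(\sqrt D)$, and let
$\mathcal O_K$ be its ring of integers. Fix $r,s\ge1$ and tuples
$\bm\alpha=(\alpha_1,\dots,\alpha_r)$ and $\bm\beta=(\beta_1,\dots,\beta_s)$
of elements of $K\setminus\Z_{\le0}$, called the {\it upper} and the
{\it lower parameters}. With $(x)_n:=x(x+1)\cdots(x+n-1)$ and $(x)_0:=1$,
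they define the hypergeometric series
$$F(z)=F_{\bm\alpha,\bm\beta}(z):=\sum_{n=0}^\infty A_nz^n,\qquad
A_n:=\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_s)_n}.$$
It is {\it N-integral} if $F(cz)\in\mathcal O_K[[z]]$ for some
$c\in K^\times$. For a prime ideal $\fp$ of $\mathcal O_K$, with valuation
$v_\fp$ mapping $K^\times$ onto $\Z$, it is {\it $\fp$-integral} if
$v_\fp(A_n)\ge0$ for all $n$.

The use of step functions to decide such questions goes back to Landau's
work \cite{La} on ratios of factorials. Dwork \cite{Dw} studied series with
rational parameters $p$-adically, and Christol \cite{Ch} determined which of
them are N-integral. Delaygue, Rivoal and Roques \cite{DRR} applied his
result to mirror maps. The behaviour at individual primes was examined by
Franc, Gannon and Mason \cite{FGM} and by Caruso and F\"urnsinn \cite{CF}.

To state Christol's result, write $\fr x$ for the representative in $(0,1]$
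of a real number $x$ modulo $1$. {\it Christol's order} is the total order
on $\R$ given by
$$x\preccurlyeq y\iff \fr x<\fr y,\ \text{ or }\ \fr x=\fr y\text{ and }x\ge y.$$
The letters $\gamma,\eta$ always denote parameters, upper or lower, and we
count parameters with signs: for a condition $P$,
$$\cnt\{\gamma:P(\gamma)\}:=\#\{i:P(\alpha_i)\}-\#\{j:P(\beta_j)\}.$$
Let $d$ be the least common denominator of the rational parameters. For
$x\in\R$ and a positive integer $a$, their Christol function is
$$\delta(x,a):=\cnt\{\gamma\in\Q:a\gamma\preccurlyeq x\}.$$

\begin{thm}[Christol \cite{Ch}]
If all the parameters are rational, then $F$ is N-integral exactly when
$\delta(\cdot,a)\ge0$ on $\R$ for each $a\in\{1,\dots,d\}$ prime to $d$.
\end{thm}

We quote this only as background. Our subject is its extension to $K$ by
Hong and Wang \cite{HW}, which needs more notation. Let $u$ and $v$ be the
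numbers of rational upper and lower parameters, the latter being
$\beta_1,\dots,\beta_v$. Let $m$ be the minimum of $\gamma-\fr\gamma$ over
the rational parameters. Write each parameter as
$\gamma=\gamma_1+\gamma_2\sqrt D$ with $\gamma_1,\gamma_2\in\Q$, and let
$d_1$ and $d_2$ be the least common denominators of all the $\gamma_1$ and
of all the $\gamma_2$. Put
$$E:={\rm lcm}(4|D|,d_1,d_2),\qquad \theta:=\sqrt D/d_2,\qquad
\tilde\gamma_2:=d_2\gamma_2\in\Z,$$
so that $\gamma=\gamma_1+\tilde\gamma_2\theta$ and $E\gamma\in\mathcal O_K$.
We represent $G:=(\Z/E\Z)^\times$ by integers in $[1,E]$ and write $\ord(a)$
for the order of $a$ in $G$. By quadratic reciprocity,
$p\mapsto\big(\frac Dp\big)$ is induced by a nontrivial quadratic character
of $G$. Let $H$ be its kernel and $I:=G\setminus H$. Thus a prime $p$ with
$ap\equiv1\pmod E$ splits in $K$ if $a\in H$ and is inert if $a\in I$.

For $\epsilon\in(0,1)$ put
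$$x_\gamma(a,\epsilon):=a\gamma_1+\tilde\gamma_2\epsilon,\qquad
\Delta(x,a,\epsilon):=\cnt\{\gamma:x_\gamma(a,\epsilon)\preccurlyeq x\}.$$
Let $S$ consist of those $\epsilon\in(0,1)$ for which, for some $a\in H$,
one of the numbers
$$x_\gamma(a,\epsilon)\quad(\tilde\gamma_2\ne0),\qquad
x_\gamma(a,\epsilon)-x_\eta(a,\epsilon)\quad(\tilde\gamma_2\ne\tilde\eta_2)$$
is an integer. It is a finite set of rational numbers. In \cite{HW}, the
objects $\delta,d,m,\Delta,S$ are written $\delta_{\bm\mu,\bm\nu}$,
$d_{\bm\mu,\bm\nu}$, $m_{\bm\mu,\bm\nu}$, $\Delta_{\bm\alpha,\bm\beta}$,
$S_{\bm\alpha,\bm\beta}$. The criterion involves four statements, of which
the first three depend on an element $a\in I$.

\smallskip
{\bf Statement I}: $\delta(x,a)\ge0$ for every $x\in\R$.

{\bf Statement II}: $\delta\big(a^l(\frac ed+m),a^l\big)\ge0$ for
$1\le e\le d$ and $1\le l\le\ord(a)$.

{\bf Statement III}: $\sum_{l=1}^h\delta(a^l\beta_k,a^l)\ge0$ for
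$1\le k\le v$ and $1\le h\le\ord(a)$.

{\bf Statement IV}: $\Delta(x,a,\epsilon)\ge0$ whenever $x\in\R$, $a\in H$
and $\epsilon\in(0,1)\setminus S$.

\smallskip\noindent
If $u=v=0$, then $\delta=0$ and Statements I--III count as true. Statement
III is printed in \cite{HW} with $k\le s$ but used there with $k\le v$;
the remark after Lemma \ref{restate} shows that both readings give the same
theorem. The first three statements govern the inert primes and the fourth
governs the split primes.

\begin{thm}\label{inert}
Let $a\in I$, let $p$ be a sufficiently large prime with
$ap\equiv1\pmod E$, and let $\fp=p\mathcal O_K$.

{\rm (i).} For $u<v$, the series $F$ is not $\fp$-integral.

{\rm (ii).} For $u>v$, it is $\fp$-integral if and only if Statement {\rm I}
holds for $a$.

{\rm (iii).} For $u=v$, it is $\fp$-integral if and only if Statements
{\rm II} and {\rm III} hold for $a$.
\end{thm}

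\begin{thm}\label{split}
The series $F$ is $\fp$-integral for all but finitely many $\fp$ lying over
split primes if and only if Statement {\rm IV} holds.
\end{thm}

Both results are contained in the argument of \cite{HW}, and together they
lead to its main theorem.

\begin{thm}[Hong and Wang {\cite[Theorem 1.4]{HW}}]\label{main}
Let the parameters be arbitrary elements of $\Q(\sqrt D)\setminus\Z_{\le0}$.

{\rm (i).} For $u<v$, the series $F$ is not N-integral.

{\rm (ii).} For $u>v$, it is N-integral if and only if Statement {\rm I}
holds for all $a\in I$ and Statement {\rm IV} holds.

{\rm (iii).} For $u=v$, it is N-integral if and only if Statements {\rm II}
and {\rm III} hold for all $a\in I$ and Statement {\rm IV} holds.
\end{thm}

As far as we know, the long proof in \cite{HW} is the only earlier one. We
keep its division into inert and split primes and its choice of the
coefficients $A_n$ to be tested, but we assume none of its lemmas. There are
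four simplifications.

(1) One short lemma (Lemma \ref{order}) identifies Christol's order with the
order of the least residues of the numbers $-\gamma$ modulo $\fp^l$, for
rational and irrational $\gamma$ together. With its consequence Lemma
\ref{compare}, it does the work of Lemmas 2.3, 2.6, 4.2, 4.3, 5.4, 5.5, 5.8
and 5.9 of \cite{HW}, without the Dwork map and without estimates for
rational approximations to roots of congruences.

(2) In the delicate case $u=v$ we look at the {\it first} coefficient that
is not $\fp$-integral. This singles out the lower parameter to which
Statement III applies, and no analysis of $p$-adic digits or division into
cases remains.

(3) We test Statement IV near a {\it transcendental} $\epsilon$. The higher
powers of $\fp$ then contribute nothing, so there are no exceptional primes
to count.

(4) The finitely many small primes are handled by a comparison with $n!$,
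instead of Stewart's theorem on polynomial congruences.

Apart from textbook facts, our only input is Lemma \ref{dense}, the density
of the roots of a quadratic congruence to prime moduli. It is a weak form of
the theorem of Duke, Friedlander and Iwaniec \cite{DFI} and T\'oth
\cite{To}, which is cited in \cite{HW} in its asymptotic form and has since
been applied to hypergeometric sequences in \cite{KKL}. We use it once, for
the necessity of Statement IV. Example \ref{example} shows that any proof of
Theorem \ref{main} also proves the density that we use.

Section 2 sets up the valuation formula and the lemma on Christol's order.
Theorems \ref{inert}, \ref{split} and \ref{main} are proved in Sections 3, 4
and 5, and the example closes the paper. Throughout, $\Nm$ is the norm from
$K$ to $\Q$, the congruence $\xi\equiv0\pmod{\fp^l}$ means $v_\fp(\xi)\ge l$,
and $M\ge1$ is a fixed upper bound for all the $|\gamma_1|$ and $|\gamma_2|$.

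\section{Zigzag functions, Christol's order and the valuations of the
coefficients}

In this section we express $v_\fp(A_n)$ through $\delta$ and $\Delta$.
Call a prime $p$ {\it large} if $p>4sEM$, if $p$ divides the denominator of
no element of $S$, and if for each $\fp\mid p$ and each of the numbers
$\xi=\gamma+k$ and $\xi=\gamma-\eta+k$ with $k\in\Z$, $|k|\le2M$, one has
\begin{equation}\label{rigid}
\xi\equiv0\pmod\fp\quad\Longrightarrow\quad\xi=0.
\end{equation}
There are finitely many such $\xi$, so all but finitely many primes are
large. Fix a large prime $p$ and $\fp\mid p$. Then $p$ is unramified,
$v_\fp(\theta)=0$, and $v_\fp(\gamma)\ge0$ for all $\gamma$.

Call $\gamma$ {\it active} if $p$ splits or $\gamma\in\Q$, and let $w$ be the
signed number of active parameters. So $w=r-s$ for split $p$ and $w=u-v$ for
inert $p$. If $\gamma$ is not active, then $v_\fp(\gamma+k)=0$ for all
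$k\in\Z$. Indeed, otherwise $\fp=p\mathcal O_K$ would divide $\gamma+k$ and
its conjugate, hence their difference $2\gamma_2\sqrt D$, which is impossible
since $0<|E\gamma_2|<p$. If $\gamma$ is active and $l\ge1$, there is a unique
integer $T_l(\gamma)$ with
$$0\le T_l(\gamma)<p^l,\qquad \gamma+T_l(\gamma)\equiv0\pmod{\fp^l};$$
for split $p$ this is because $\mathcal O_K/\fp^l=\Z/p^l\Z$.

For $n\ge0$ define the {\it zigzag function} (compare \cite{Ch} and
\cite[Section 2.1]{CF})
$$Z_l(n):=\sum_{k=0}^{n-1}\cnt\{\gamma:\gamma+k\equiv0\ ({\rm mod}\ \fp^l)\}.$$
As in Legendre's formula for $n!$, the definitions give
\begin{gather}
v_\fp(A_n)=\sum_{l\ge1}Z_l(n),\label{legendre}\\
Z_l(n)=\cnt\{\gamma\text{ active}:T_l(\gamma)<n\}\quad(0\le n\le p^l),
\label{count}\\
Z_l(n+p^l)=Z_l(n)+w\quad(n\ge0).\label{period}
\end{gather}

If $p$ splits, define $T_l(\theta)$ in the same way and put
$\epsilon_l:=T_l(\theta)/p^l$. Since $v_\fp(\theta)=0$, this fraction has
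denominator exactly $p^l$, and hence $\epsilon_l\in(0,1)\setminus S$. If $p$
is inert, put $\epsilon_l:=0$. In the next two lemmas we fix $l\ge1$ and any
positive integer $b$ with $bp^l\equiv1\pmod E$, and we write
$x_\gamma:=b\gamma_1+\tilde\gamma_2\epsilon_l$. The assertions of the first
lemma are known from \cite{Ch,DRR} for rational parameters and from
\cite{HW} for quadratic ones; the gain lies in the proof.

\begin{lem}\label{order}
Let $\gamma$ and $\eta$ be active.

{\rm (i).} $T_l(\gamma)=p^l\fr{x_\gamma}-\gamma_1$.

{\rm (ii).} $T_l(\gamma)\le T_l(\eta)$ if and only if
$x_\gamma\preccurlyeq x_\eta$.
\end{lem}

\begin{proof}
(i). The number
$p^lx_\gamma-\gamma_1=(bp^l-1)\gamma_1+\tilde\gamma_2\,p^l\epsilon_l$ is an
integer congruent to $-\gamma_1-\tilde\gamma_2\theta=-\gamma$ modulo $\fp^l$.
Hence so is $\tau:=p^l\fr{x_\gamma}-\gamma_1$, and $-M<\tau\le p^l+M$. If
$\tau<0$, then \eqref{rigid} gives $\gamma=-\tau$, so that
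$\fr{x_\gamma}=0$, which is absurd. If $\tau\ge p^l$, then \eqref{rigid}
gives $\gamma=p^l-\tau\in\Z_{\le0}$, which is excluded. So
$\tau=T_l(\gamma)$.

(ii). Put $k:=T_l(\gamma)-T_l(\eta)$. If $|k|>2M$, then by (i) the difference
$\fr{x_\gamma}-\fr{x_\eta}=(k+\gamma_1-\eta_1)/p^l$ is nonzero and has the
sign of $k$. If $|k|\le2M$, then $\gamma-\eta+k=0$ by \eqref{rigid}, so
$x_\eta-x_\gamma=bk$ and $\fr{x_\gamma}=\fr{x_\eta}$. In both cases
$x_\gamma\preccurlyeq x_\eta$ means $k\le0$.
\end{proof}

Let $\Phi(x):=\cnt\{\gamma\text{ active}:x_\gamma\preccurlyeq x\}$. This is
$\Delta(x,b,\epsilon_l)$ if $p$ splits and $\delta(x,b)$ if $p$ is inert.

\begin{lem}\label{compare}
For every active $\eta$ one has $Z_l(T_l(\eta)+1)=\Phi(x_\eta)$. Moreover,
$Z_l\ge0$ on $\{0,\dots,p^l\}$ if and only if $\Phi\ge0$ on $\R$.
\end{lem}

\begin{proof}
The identity follows from \eqref{count} and Lemma \ref{order}(ii). A nonzero
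value $\Phi(x)$ equals $\Phi(x_\eta)$ for the last $x_\eta\preccurlyeq x$.
A nonzero value $Z_l(n)$ with $n\le p^l$ equals $Z_l(T_l(\eta)+1)$ for the
largest $T_l(\eta)<n$. So the two functions have the same nonzero values.
\end{proof}

\begin{lem}\label{first}
Suppose that $w>0$, that the active lower parameters are rational, and that
$Z_1\ge0$ on $\{0,\dots,p\}$. Then $F$ is $\fp$-integral.
\end{lem}

\begin{proof}
By \eqref{period}, $Z_1(n)\ge\lfloor n/p\rfloor$. For a rational lower
parameter $\beta$, the numbers $E(\beta+k)$ with $0\le k<n$ are distinct
nonzero integers of absolute value at most $EMn$, so at most $2EMn/p^l$ of
them are divisible by $p^l$. Hence the integer $v_\fp(A_n)$ satisfies
$$v_\fp(A_n)\ge\Big\lfloor\frac np\Big\rfloor-s\sum_{l\ge2}\frac{2EMn}{p^l}
\ge\Big\lfloor\frac np\Big\rfloor-\frac{4sEMn}{p^2}
\ge\Big\lfloor\frac np\Big\rfloor-\frac np>-1,$$
and so it is nonnegative.
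\end{proof}

\section{Integrality at the inert primes and proof of Theorem \ref{inert}}

Fix $a\in I$. We first put Statements II and III in a handier form. For
$l\ge1$ and $y\in\R$ let
$$\lambda_l(y):=\cnt\{\gamma\in\Q:\fr{a^l\gamma}\le y\}.$$

\begin{lem}\label{restate}
Statement {\rm II} holds for $a$ if and only if $\lambda_l(y)\ge0$ for all
$l\ge1$ and $y\in\R$. If Statement {\rm III} holds for $a$, then its
inequalities hold for all $h\ge1$.
\end{lem}

\begin{proof}
Let $x=a^l(e/d+m)$ with $1\le e\le d$, and let $\gamma\in\Q$. If
$\fr{a^l\gamma}=\fr x$, then $\fr\gamma=e/d$ because $a$ is prime to $d$, and
so $a^l\gamma\ge x$ by the definition of $m$. Thus
$\delta(x,a^l)=\lambda_l(\fr x)$. As $e$ varies, $\fr x$ runs through
$1/d,\dots,d/d$, which include all the jumps of $\lambda_l$. Finally,
$\fr{a^l\gamma}$ depends only on $l$ modulo $\ord(a)$, and therefore so do
$\lambda_l$ and $\delta(a^l\beta_k,a^l)$. This gives the first assertion. It
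also gives the second, on cutting the sum into full periods and a remainder.
\end{proof}

\noindent{\it Remark.} For $k>v$ the expression $\delta(a^l\beta_k,a^l)$
makes sense only if $D>0$. It then equals $\lambda_l(\fr{a^l\beta_k})$, since
$\beta_k$ is irrational. So in the presence of Statement II the indices $k>v$
add nothing to Statement III.

\begin{proof}[Proof of Theorem \ref{inert}]
Let $p$ be large. Only the rational parameters are active, and we apply
Section 2 with $b=a^l$. For rational $\gamma$, Lemma \ref{order}(i) gives
\begin{equation}\label{rational}
T_l(\gamma)=p^l\fr{a^l\gamma}-\gamma\ge p^l/E-M\ge p^{l-1}.
\end{equation}
So $Z_l(n)=0$ for $n\le p^{l-1}$, and
\begin{equation}\label{truncate}
v_\fp(A_n)=Z_1(n)+\dots+Z_h(n)\qquad(0\le n\le p^h).
\end{equation}

(i). By \eqref{truncate}, $v_\fp(A_p)=Z_1(p)=u-v<0$.

(ii). By \eqref{truncate} with $h=1$ and Lemma \ref{first}, $F$ is
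$\fp$-integral if and only if $Z_1\ge0$ on $\{0,\dots,p\}$. By Lemma
\ref{compare} this is Statement I.

(iii). Now $w=0$, so $Z_l$ has period $p^l$. If $\beta$ is a rational lower
parameter and $v_\fp(\beta+n-1)\ge h$, then $n\equiv T_l(\beta)+1\pmod{p^l}$
for every $l\le h$, and Lemma \ref{compare} yields
\begin{equation}\label{partial}
Z_1(n)+\dots+Z_h(n)=\sum_{l=1}^h\delta(a^l\beta,a^l).
\end{equation}

Assume that $F$ is $\fp$-integral. Taking $n=T_h(\beta)+1$ in
\eqref{truncate} and \eqref{partial} gives Statement III. For Statement II,
note that $\lambda_h$ vanishes outside $[0,1)$ and is constant on each
interval $[\frac eE,\frac{e+1}E)$. So it is enough to show that
$\lambda_h(y)\ge0$ for $y=(e+\frac12)/E$ with $0\le e<E$. Take
$n=\lfloor py\rfloor p^{h-1}<p^h$. By periodicity $Z_l(n)=0$ for $l<h$, so
$Z_h(n)=v_\fp(A_n)\ge0$. By \eqref{rational}, the inequality $T_h(\gamma)<n$
means $\fr{a^h\gamma}<(n+\gamma)/p^h$. Here the left side is a multiple of
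$1/E$, and the right side differs from $y$ by at most $(1+M)/p<1/(2E)$. So
the inequality is equivalent to $\fr{a^h\gamma}\le y$, and
$\lambda_h(y)=Z_h(n)\ge0$.

Conversely, assume Statements II and III, and suppose that $n$ is the least
index with $v_\fp(A_n)<0$. Then $n\ge1$ and
$A_n/A_{n-1}=\prod_i(\alpha_i+n-1)/\prod_j(\beta_j+n-1)$ has negative
valuation. So some lower parameter $\beta$, necessarily rational, satisfies
$$1\le h:=v_\fp(\beta+n-1)<\infty.$$
By \eqref{partial} and Lemma \ref{restate}, $Z_1(n)+\dots+Z_h(n)\ge0$. To
contradict \eqref{legendre}, it remains to show that $Z_l(n)\ge0$ for $l>h$.

Let $\bar n\in[0,p^l)$ be the residue of $n$ modulo $p^l$. For a rational
$\gamma$ put $k:=T_l(\gamma)-\bar n$, so that $v_\fp(\gamma+n+k)\ge l>h$.
Then
$$\gamma-\beta+k+1=(\gamma+n+k)-(\beta+n-1)$$
has valuation exactly $h$. It is thus nonzero and divisible by $\fp$, and
\eqref{rigid} forces $|k+1|>2M$, whence $|k|>M$. Consequently
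$p^l\fr{a^l\gamma}-\bar n=k+\gamma$ is nonzero and has the sign of $k$. In
other words, $T_l(\gamma)<\bar n$ if and only if
$\fr{a^l\gamma}\le\bar n/p^l$. Hence
$Z_l(n)=Z_l(\bar n)=\lambda_l(\bar n/p^l)\ge0$ by Lemma \ref{restate}.
\end{proof}

\section{Quadratic congruences, integrality at the split primes and proof
of Theorem \ref{split}}

We need the following published result. The fractions in it are in fact
equidistributed, but we have no use for that.

\begin{lem}[Duke--Friedlander--Iwaniec \cite{DFI}, T\'oth \cite{To}]
\label{dense}
Let $f\in\Z[z]$ be quadratic and irreducible over $\Q$, and let $\mathcal P$
be an arithmetic progression containing infinitely many primes modulo which
$f$ has a root. Then the fractions $t/p$ with $p\in\mathcal P$ prime,
$0<t<p$ and $f(t)\equiv0\pmod p$ are dense in $[0,1]$.
\end{lem}

The last step of the proof below is a variant of an observation in
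\cite[Lemma 4.4]{HW}: the fractions $t/p$ with $p^2\mid f(t)$ can accumulate
only at square roots of rational numbers.

\begin{proof}[Proof of Theorem \ref{split}]
Assume Statement IV, and let $\fp$ lie over a large split prime $p$. For
$l\ge1$, the inverse $b$ of $p^l$ in $G$ lies in $H$, and
$\epsilon_l\in(0,1)\setminus S$. So $Z_l\ge0$ on $\{0,\dots,p^l\}$ by Lemma
\ref{compare}. In particular $w=Z_l(p^l)\ge0$, and \eqref{period} gives
$Z_l(n)\ge0$ for all $n$. By \eqref{legendre}, $F$ is $\fp$-integral.

Now assume that Statement IV fails. As in Lemma \ref{compare}, there are
$a\in H$ and a parameter $\eta$ such that
\begin{equation}\label{negative}
\Delta(x_\eta(a,\epsilon),a,\epsilon)<0
\end{equation}
for some $\epsilon\in(0,1)\setminus S$. Let $J$ be the component of
$(0,1)\setminus S$ containing this point, and regard
$x_\gamma=x_\gamma(a,\cdot)$ as a function on $J$. It is constant or avoids
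$\Z$, so $\fr{x_\gamma}-x_\gamma$ is constant. If
$\tilde\gamma_2=\tilde\eta_2$, then $x_\gamma-x_\eta$ and
$\fr{x_\gamma}-\fr{x_\eta}$ are constant; otherwise
$\fr{x_\gamma}-\fr{x_\eta}$ is continuous and never zero. So the relation
$x_\gamma\preccurlyeq x_\eta$ does not vary on $J$, and \eqref{negative}
holds throughout $J$.

Choose a transcendental $\epsilon^*\in J$. Lemma \ref{dense}, applied to
$f(z)=d_2^2z^2-D$, gives a sequence of fractions $t/p\to\epsilon^*$ with
$ap\equiv1\pmod E$ and $p\mid f(t)$. Since $\epsilon^*$ is irrational,
$p\to\infty$, and we may assume that $p$ is large and $t/p\in J$. As
$\Nm(t+\theta)=f(t)/d_2^2$, some $\fp\mid p$ divides $t+\theta$, and for this
$\fp$ we have $\epsilon_1=t/p$. By \eqref{negative} and Lemma \ref{compare},
$$Z_1(n)<0\qquad\text{for }n:=T_1(\eta)+1\le p.$$
We claim that, far enough along the sequence, $\fp^2$ divides no $\gamma+k$
with $0\le k<p$. This gives $v_\fp(A_n)=Z_1(n)<0$ for infinitely many $\fp$,
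as required.

Only $k=T_1(\gamma)$ has to be considered. For this $k$, Lemma
\ref{order}(i) gives
$$\gamma+k=p\fr{x_\gamma(a,t/p)}+\gamma_2\sqrt D.$$
If $\gamma$ is rational, this has valuation $1$, because $E\fr{a\gamma}$ is
an integer in $[1,E]$. If $\gamma$ is irrational, then
$$\frac{\Nm(E(\gamma+k))}{p^2}
=E^2\fr{x_\gamma(a,t/p)}^2-\frac{E^2\gamma_2^2D}{p^2}
\longrightarrow E^2\fr{x_\gamma(a,\epsilon^*)}^2.$$
The limit is transcendental, so eventually the left side is not an integer.
Then the algebraic integer $E(\gamma+k)$ does not lie in $\fp^2$, which
proves the claim.
\end{proof}

\section{N-integrality and proof of Theorem \ref{main}}

It remains to see that finitely many primes do not matter. This is
\cite[Theorem 1.3]{HW} for the field $K$. Our proof sets aside the factor of
highest valuation, a device of Erd\H os for products of consecutive integers
(see \cite{ES}).

\begin{lem}\label{local}
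The series $F$ is N-integral if and only if it is $\fp$-integral for all but
finitely many $\fp$.
\end{lem}

\begin{proof}
If $F(cz)\in\mathcal O_K[[z]]$, then $F$ is $\fp$-integral whenever
$v_\fp(c)=0$. For the converse it suffices to find, for an arbitrary $\fp$, a
constant $C$ with $v_\fp(A_n)\ge-Cn$ for all $n\ge1$. One can then take for
$c$ a high power of the product of the primes below the exceptional $\fp$.

Since $E\alpha_i\in\mathcal O_K$, we have $v_\fp((\alpha_i)_n)\ge-nv_\fp(E)$.
For a lower parameter $\beta$, choose $j\in\{0,\dots,n-1\}$ with
$v_\fp(\beta+j)$ maximal. For the other $k$ in this range,
$v_\fp(\beta+k)\le v_\fp(k-j)$ by the ultrametric inequality. Hence
$$v_\fp((\beta)_n)\le v_\fp(\beta+j)+v_\fp\big(j!\,(n-1-j)!\big)
\le\log_2|\Nm(E(\beta+j))|+v_\fp(n!).$$
The norm is $O(n^2)$ and $v_\fp(n!)\le2n$, so the right side is $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
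By Lemma \ref{local} and Theorem \ref{split}, $F$ is N-integral if and only
if Statement IV holds and $F$ is $\fp$-integral at all but finitely many
inert primes. The set $I$ is nonempty, and by Dirichlet's theorem each
$a\in I$ is inverse modulo $E$ to infinitely many primes. So by Theorem
\ref{inert} the condition at the inert primes fails if $u<v$, amounts to
Statement I for all $a\in I$ if $u>v$, and amounts to Statements II and III
for all $a\in I$ if $u=v$.
\end{proof}

The proof is complete. The closing example is not part of it. It shows that
Theorem \ref{main} implies, in an elementary way, every case of Lemma
\ref{dense} that we used.

\begin{exa}\label{example}
Take any positive integer $d_2$, any positive common multiple $E$ of $4D$ and
$d_2$, and any $a_0\in H$, with inverse $c$ in $G$. Given digits
$j_0,\dots,j_{L-1}\in\{0,\dots,E-1\}$ with $L\ge1$, let $J$ be the open
interval of length $E^{-L}$ with left endpoint $\sum_ij_iE^{-i-1}$. Let
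$\beta=c/E$ be the only lower parameter, and take as upper parameters
$$\frac jE\quad(1\le j\le E,\ j\ne c),\qquad
\frac{E^i\sqrt D}{d_2}-\frac{cj}E\quad(0\le i<L,\ 0\le j<E,\ j\ne j_i).$$
Then $d_2$ and $E$ have their earlier meaning, and $r>u>v=s=1$.

If $a\in G\setminus\{a_0\}$, some rational upper parameter has
$\fr{aj/E}=1/E<\fr{a\beta}$, so $\delta(\cdot,a)$ and
$\Delta(\cdot,a,\epsilon)$ are nonnegative. Now let $a=a_0$ and
$E^L\epsilon\notin\Z$. Then $\fr{x_\beta}=1/E$, while $\fr{x_\alpha}\ge2/E$
for the rational upper parameters. For the irrational ones,
$\fr{x_\alpha}=\fr{E^i\epsilon-j/E}$ is less than $1/E$ if $j$ is the
$(i+1)$-st digit of $\epsilon$ in base $E$, and greater than $1/E$ otherwise.
So $\Delta(\cdot,a_0,\epsilon)$ takes a negative value exactly when
$\epsilon\in J$.

In particular Statement IV fails. By Theorem \ref{main} and Lemma
\ref{local}, there are infinitely many $\fp$, lying over large primes $p$, at
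which $F$ is not $\fp$-integral. For each of them, Lemmas \ref{first} and
\ref{compare} show that the function $\Phi$ for $l=1$ takes a negative value.
This forces $a_0p\equiv1\pmod E$ and $\epsilon_1\in J$. Thus $J$ contains a
fraction $t/p$ with $a_0p\equiv1\pmod E$ and $d_2^2t^2\equiv D\pmod p$.
Since the digits were arbitrary, these fractions are dense in $[0,1]$.
\end{exa}

\end{document}
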